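\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\sF}{\mathscr F}
\newcommand{\fF}{\mathfrak F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

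\title[Canonical Fields Below the Baumann Threshold]{Canonical Fields Below the Baumann Threshold:\\ Measurable Locality and the Absence of Interaction in Three and Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81T05; Secondary 60G60, 60G15, 81S05, 81T08}
\keywords{canonical commutation relations, no-interaction theorem, measurable locality, Gaussian resampling, Markov field}

\begin{document}

\begin{abstract}
A relativistic scalar field in $n$ space dimensions is canonical when its time-zero value $\phi$ and velocity $\pi$ act irreducibly and satisfy
\[
 [\phi(f),\pi(h)]=i\int f\cdot h\,\dd x .
\]
Baumann proved in 1987 that a canonical field whose acceleration exists at sharp time is free if $n\ge4$. His argument leaves room for a quartic interaction when $n=3$ and a sextic one when $n=2$. We settle both cases: the field is free. Any finite number of components is allowed, and no mass gap is assumed.

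The proof rests on a theorem about Gaussian measures. Suppose the Cameron--Martin space is $H^s(\R^d)$, $0<s<d/2$, and let $F$ be a finite measurable function whose mixed difference along any two test functions with disjoint supports vanishes. Then every difference of $F$ of order $q\ge d/(d-2s)$ vanishes. The threshold is sharp, the endpoint is included, and $F$ need not be integrable. We show that the acceleration of a canonical field is such a function, with $s=1/2$, and is therefore affine.

The same theorem shows that a Euclidean Markov field in dimension $d\ge3$ which is locally equivalent to the free field obeys a linear equation. For $d\ge4$ it is a translate of the free field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Haag's theorem to the Baumann threshold}

Fix integers $n,N\ge1$, put $\cD:=C_c^\infty(\R^n;\R^N)$, and write $(f,h):=\int f\cdot h\,\dd x$. Canonical quantization of $N$ real scalar fields with potential $\mathcal V$ asks for time-zero operators $\phi(f)$, $\pi(h)$ and a time evolution with
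\begin{equation}\label{eq:formal}
 [\phi(f),\pi(h)]=i(f,h),\qquad \dot\phi=\pi,\qquad \dot\pi=\Delta\phi-\nabla\mathcal V(\phi).
\end{equation}
Haag's theorem excludes the Fock representation when the last equation is nonlinear \cite{SW}. The commutation relations have many other irreducible representations, however, and for $n=1$ the $P(\phi)_2$ models live in some of them \cite{GJ,Herbst}.

One can ask whether this happens in higher dimension without giving a meaning to $\mathcal V(\phi)$. Discard the formula for $\dot\pi$, and require only that this derivative exist at sharp time. Powers showed that the analogous assumptions make a Fermi field free for every $n\ge2$ \cite{Powers}. Baumann, using estimates of Herbst \cite{Herbst}, showed that they make a scalar field free for $n\ge4$ \cite{Baumann}. For $n=3$ and $n=2$ he obtained only restrictions of the kind satisfied by a formal $\phi^4$ theory and a formal $\phi^6$ theory, respectively. Accounts of these theorems are given in \cite{Klaczynski,Strocchi}. To our knowledge the two remaining cases, which include physical space-time, have stayed open.

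\subsection{Canonical fields and the no-interaction theorem}

We state the commutation relations in exponentiated form. Inner products are antilinear in the first variable, the Fourier transform is unitary, and $\omega_\mu(p):=(|p|^2+\mu)^{1/2}$.

\begin{definition}[Canonical field]\label{def:canonical}
A \emph{canonical field with sharp-time acceleration} consists of the following data on a separable Hilbert space $\cH$.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item \emph{Weyl relations.} $U$ and $V$ are unitary representations of the additive group $\cD$, strongly continuous along lines, which together act irreducibly and satisfy
\[
 V(h)U(f)=e^{i(f,h)}U(f)V(h).
\]
We write $U(tf)=e^{it\phi(f)}$ and $V(th)=e^{it\pi(h)}$.
\item \emph{Translations.} $T(t,x)=e^{i(tH-x\cdot P)}$ is a strongly continuous unitary representation of $\R^{1+n}$ with spectrum in the closed forward cone. It fixes a unit vector $\Omega$. Conjugation by $T(0,x)$ translates the test functions in $U$ and $V$ by $x$.
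\item \emph{Causality.} If the supports of $f$ and $g$ are at distance greater than $|t|$, then $e^{itH}U(f)e^{-itH}$ and $e^{itH}V(f)e^{-itH}$ commute with $U(g)$ and $V(g)$.
\item \emph{Lorentz-invariant two-point function.} For all $f$, one has $\Omega\in\dom\phi(f)$ and $\langle\Omega,\phi(f)\Omega\rangle=\int v\cdot f\,\dd x$ with a fixed $v\in\R^N$. With $\phi^\circ(f):=\phi(f)-\int v\cdot f\,\dd x$,
\[
 \langle\phi^\circ(f)\Omega,e^{-itH}\phi^\circ(g)\Omega\rangle
 =\iint\frac{e^{-it\omega_\mu(p)}}{2\omega_\mu(p)}\,
 \overline{\widehat f(p)}\cdot\rho(\dd\mu)\widehat g(p)\,\dd p,
\]
where $\rho$ is a measure on $[0,\infty)$ with values in the real nonnegative symmetric $N\times N$ matrices.
\item \emph{Velocity and acceleration.} For all $f,g\in\cD$ one has $\Omega\in\dom\pi(g)$. For $\psi=\Omega$ and $\psi=\pi(g)\Omega$, one has $\psi\in\dom H\cap\dom\pi(f)$, $U(f)\psi\in\dom H$, and
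\begin{equation}\label{eq:araki}
 HU(f)\psi=U(f)\bigl(H+\pi(f)+\tfrac12(f,f)\bigr)\psi .
\end{equation}
\end{enumerate}
\end{definition}

Axiom (A4) is the K\"all\'en--Lehmann representation of Hermitian scalar Wightman fields with a unique vacuum \cite{RS}. It is the only form in which Lorentz invariance is used. Identity \eqref{eq:araki} is the exponentiated form of $i[H,\phi(f)]=\pi(f)$, as in Araki's Hamiltonian formalism \cite{Araki}. The condition $\pi(g)\Omega\in\dom H$ says that $\dot\pi(g)\Omega$ exists. The domain requirements in (A5) are automatic if $H$, $\pi(f)$ and $U(f)$ have a common invariant domain containing $\Omega$.

\begin{theorem}[No interaction in three and four space-time dimensions]\label{thm:main}
Let $n\in\{2,3\}$ and assume \textup{(A1)--(A5)}. Then there are an orthonormal basis of $\R^N$ and masses $m_1,\dots,m_N\ge0$ such that $(\cH,\Omega,\phi^\circ,\pi,T)$ is unitarily equivalent to the Fock representation of $N$ independent free scalar fields with these masses.
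\end{theorem}

We assume no field equation, no sign of a coupling, no approximation scheme, and no bound on the fields in terms of $H$. The vacuum is not assumed to be cyclic for the time-zero field alone. Free fields satisfy the axioms. Irreducibility cannot be omitted: if $\phi_1,\phi_2$ are independent free fields of different masses, then $(\phi_1+\phi_2)/\sqrt2$ satisfies all the other conditions. The resulting picture is
\[
 \begin{array}{c|l}
 n=1&\text{interacting canonical fields exist \cite{GJ}},\\[1mm]
 n=2,3&\text{no interaction (Theorem \ref{thm:main})},\\[1mm]
 n\ge4&\text{no interaction \cite{Baumann}}.
 \end{array}
\]
Domain conventions vary between authors. We use nothing from \cite{Baumann}, and we do not claim that (A1)--(A5) are formally equivalent to its technical provisos. Like the earlier no-interaction theorems, Theorem \ref{thm:main} says nothing about theories in which $\pi$ or $\dot\pi$ fails to exist at sharp time.

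\subsection{Locality without moments}

The main tool is a statement about classical fields. Let $d\ge1$, put $\Lambda:=(1-\Delta)^{1/2}$, and let $H^s$ be the real Sobolev space of $\R^N$-valued functions on $\R^d$ with norm $\|h\|_s:=\|\Lambda^sh\|_{L^2}$. For an open set $O$, write $\cD(O):=C_c^\infty(O;\R^N)$. We denote a tempered distribution by $\varphi$, and the sigma-field generated by $\varphi(f)$, $f\in\cD(O)$, by $\sF_O$. For a function $F$ of $\varphi$, set
\[
 \delta_hF(\varphi):=F(\varphi+h)-F(\varphi).
\]

Let $\gamma$ be the centered Gaussian measure with covariance $c\Lambda^{-2s}$, where $c>0$. We call a finite measurable function $F$ \emph{local in $O$} if
\begin{equation}\label{eq:local}
 \delta_h\delta_kF=0\quad\gamma\text{-a.e.}
 \qquad\text{whenever }h,k\in\cD(O)\text{ have disjoint supports}.
\end{equation}
This is what remains of the expression $\int\mathcal V(x,\varphi(x),\nabla\varphi(x),\dots)\,\dd x$ after an arbitrary local renormalization.

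\begin{theorem}[Threshold for measurable local functionals]\label{thm:local}
Let $0<s<d/2$, and let $q$ be an integer with
\[
 q(d-2s)\ge d .
\]
If $F$ is local in $O$, then $\delta_{h_1}\cdots\delta_{h_q}F=0$ almost everywhere, for all $h_1,\dots,h_q\in\cD(O)$.
\end{theorem}

The inequality is sharp. If $N=1$ and $q(d-2s)<d$, the smeared Wick power ${:}\varphi^q{:}(g)$ exists in $L^2(\gamma)$, is local, and has $q$th difference $q!\int gh_1\cdots h_q\,\dd x$. The cases $(d,s,q)=(2,\tfrac12,2)$, $(3,1,3)$ and $(4,1,2)$, all of which are used below, lie exactly on the threshold.

\subsection{Why the question reaches Markov fields}

Nelson's construction of interacting Euclidean fields multiplies the free measure by a positive density that preserves the Markov property \cite{Nelson1,Nelson2}. Theorem \ref{thm:local} shows that no such density produces an interaction above dimension two, even in infinite volume.

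Let $N=1$ and let $\gamma$ have covariance $(1-\Delta)^{-1}$. A probability measure $\nu$ on $\mathcal S'(\R^d)$ is \emph{locally equivalent} to $\gamma$ if the two measures have the same null sets on $\sF_O$ for every bounded open $O$. It is \emph{Markov} if, for every compact $C$ and every bounded open $O\supset C$, the sigma-fields $\sF_O$ and $\sF_{\R^d\setminus C}$ are conditionally independent given $\sF_{O\setminus C}$.

\begin{theorem}[Markov fields locally equivalent to the free field]\label{thm:markov}
Let $d\ge3$, and let $\nu$ be Markov and locally equivalent to $\gamma$.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item There is a symmetric, strictly positive linear map $K:\cD(\R^d)\to H^{-1}$ with $\supp Kh\subset\supp h$ such that, under $\nu$, the process $h\mapsto\varphi(Kh)$ is Gaussian with covariance $(Kh,k)$.
\item If $d\ge4$, then $K=1-\Delta$, and $\nu$ is the translate of $\gamma$ by a deterministic tempered distribution.
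\end{enumerate}
\end{theorem}

\subsection{The mechanism behind the threshold}

The idea comes from Han's proof that fractional Brownian motion with Hurst index at most $1/4$ has no measurable local L\'evy area \cite{Han}. He resamples finitely many Cameron--Martin coordinates while keeping the residual fixed, and uses locality to compute mixed differences. Mere finiteness of the functional, combined with anti-concentration, then gives a Hilbert--Schmidt bound independent of the number of coordinates. High-frequency packets violate that bound.

In \cite{Han}, Chen's identity makes the mixed difference an explicit bilinear form. Here the functional is unknown, and it is not known in advance to be a polynomial. We therefore use one packet for each of about $\eps^{-d}$ cubes of side $\eps$. The field fluctuates along such a packet with amplitude $\sigma\asymp\eps^{s-d/2}$. Resampling and anti-concentration show that the truncated effects of the individual packets have a sum of squares that tends to zero. This is a nonlinear version of the Hilbert--Schmidt bound. A fixed test function moves each packet coordinate by only $\sigma^{-1}$, so Cauchy--Schwarz bounds a $q$th difference by
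\[
 \sigma^{-q}\,\eps^{-d/2}\,o(1)\asymp\eps^{(q(d-2s)-d)/2}\,o(1).
\]
The factor $o(1)$ covers the endpoint.

Theorem \ref{thm:local} depends only on the measure class of $\gamma$, and this is why it applies to an unknown quantum field. The existence of $\dot\pi(g)\Omega$ gives $\int\mu^{3/2}\,\rho(\dd\mu)<\infty$. For $n\in\{2,3\}$, this moment makes the particle density finite, so the time-zero field is locally Gaussian up to a density. Irreducibility and causality then identify $\dot\pi(g)$ with a local function of that field. Theorem \ref{thm:local}, with $s=1/2$ and $q=2$, makes this function affine.

\subsection{Relation to previous work and organization}

The plan of proving that $\dot\pi$ is linear by cutting test functions into small pieces is that of Powers and Baumann \cite{Powers,Baumann}. The use of resampling and anti-concentration in place of moments, and the clipping of local terms, come from \cite{Han}, which extends the square-integrable theory of Chevyrev and Ferrucci \cite{CF}. Dobrushin and Kel'bert described local additive functionals of Gaussian fields through their Wiener--It\^o expansions \cite{DK1,DK2}. That approach presupposes square integrability under the Gaussian measure, which is unavailable in both of our applications.

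The M\"obius expansion in Section \ref{sec:cluster} is the one used for the Hammersley--Clifford theorem \cite{Grimmett}. That a finite mean particle number forces a Fock representation is classical \cite{Chaiken}, and Glimm and Jaffe used local number estimates to prove that the $\phi^4_2$ vacuum is locally Fock \cite{GJ}. Two related lines of work concern specified models: the triviality of scaling limits of ferromagnetic $\phi^4_4$ lattice fields \cite{ADC}, and the singularity of the $\Phi^4_3$ measure with respect to the free field \cite{BG}. Our theorems specify no model and instead assume short-distance regularity.

Part 1 proves Theorem \ref{thm:local} in Sections \ref{sec:packets}--\ref{sec:cluster} and Theorem \ref{thm:markov} in Section \ref{sec:markov}. Part 2 proves Theorem \ref{thm:main}. Sections \ref{sec:spectral}--\ref{sec:schrodinger} construct a local Schr\"odinger representation, Section \ref{sec:force} identifies the acceleration, and Section \ref{sec:free} identifies the field.

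\part{Measurable locality for Gaussian fields}

\section{Localized packets and Gaussian resampling}\label{sec:packets}

Rescaling $\varphi$ preserves locality, so we take $c=1$. We use three standard facts \cite{Bogachev}. Shifts by elements of $H^s$ preserve the measure class of $\gamma$. If $h_j\to0$ in $H^s$, then $F(\cdot+h_j)\to F$ in probability for every measurable $F$. A measurable function invariant under a dense subspace of these shifts is almost surely constant. For $u\in H^{-s}$, the variable $\varphi(u)$ is defined as an $L^2(\gamma)$ limit, and $\delta_h\varphi(u)=(u,h)$.

Fix a Borel function $F$ that is local in $O$, and fix $h_1,\dots,h_q\in\cD(O)$. Constants may depend on $d,s,q$ and the $h_i$, but not on the scale $\eps\in(0,1]$.

Choose $\theta\in C_c^\infty((-1,1)^d)$ with $\sum_{z\in\Z^d}\theta(\cdot-z)=1$, and put $\theta_z:=\theta(\cdot/\eps-z)$. Let $Z$ be the set of sites $z$ for which some $\theta_zh_i$ is nonzero, so that $|Z|\le C\eps^{-d}$. Call $z,z'$ \emph{adjacent} if $|z-z'|_\infty\le1$. Otherwise $\theta_z$ and $\theta_{z'}$ have disjoint supports. Define
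\[
 A:(\R^q)^Z\to\cD(O),\qquad
 Ax:=\sigma\sum_{z\in Z}\sum_{i=1}^qx_{z,i}\,\theta_zh_i,\qquad
 \sigma:=\kappa\,\eps^{s-d/2}.
\]

With this amplitude the packets form a Bessel family that escapes to high frequency.

\begin{lemma}[Packet bounds]\label{lem:packets}
There is $\kappa>0$, independent of $\eps$, such that $A$ is a contraction from Euclidean space into $H^s$. Moreover, $|A^*u|\to0$ as $\eps\to0$ for every Schwartz function $u$.
\end{lemma}

\begin{proof}
For an integer $k\ge0$, bounded overlap of the supports gives $\|Ax\|_k^2\le C\sigma^2\eps^{d-2k}|x|^2$. Interpolation between $k=0$ and some $k\ge s$ gives $\|Ax\|_s^2\le C\kappa^2|x|^2$, so a small $\kappa$ works. Since $(\Lambda^{2s}u,\theta_zh_i)=O(\eps^d)$, we have $|A^*u|^2\le C\sigma^2\eps^{-d}\eps^{2d}\le C\eps^{2s}$.
\end{proof}

The packets are not orthogonal, but the contraction property is enough to split them off.

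\begin{lemma}[Packet resampling]\label{lem:resampling}
There are a random distribution $R$ and an independent standard Gaussian vector $X\in(\R^q)^Z$ such that $R+AX$ has law $\gamma$.
\end{lemma}

\begin{proof}
Let $\varphi$ have law $\gamma$, and let $G$ be an independent standard Gaussian vector. Let $A^*\varphi$ have entries $\varphi(\Lambda^{2s}Ae)$, where $e$ runs over the standard basis. Its covariance is $A^*A$. Put
\[
 X:=A^*\varphi+(1-A^*A)^{1/2}G,\qquad R:=\varphi-AX .
\]
Then $X$ is standard, and $\E[\varphi(f)X_e]=(f,Ae)=\E[(f,AX)X_e]$. Thus $R$ and $X$ are jointly Gaussian and uncorrelated.
\end{proof}

Let $Y$ be a further independent standard Gaussian vector, and put
\[
 \Phi(x):=F(R+Ax).
\]
For $S\subset Z$, let $X^S$ be obtained from $X$ by replacing its coordinates in $S$ with those of $Y$. Locality is an almost-everywhere identity for fixed shifts, and we need it for random ones.

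\begin{lemma}[Locality in packet coordinates]\label{lem:rectangle}
Suppose no site of $S$ is adjacent to a site of $S'$. Let $(W,a,b)$ be independent of $R$, with $a$ supported on $S$ and $b$ on $S'$, and suppose $(W,a_S,b_{S'})$ has a Lebesgue density. Then, almost surely,
\[
 \Phi(W+a+b)-\Phi(W+a)-\Phi(W+b)+\Phi(W)=0 .
\]
\end{lemma}

\begin{proof}
For deterministic $a,b$, the test functions $Aa$ and $Ab$ have disjoint supports. By \eqref{eq:local} and Lemma \ref{lem:resampling}, the identity holds for almost every $R$ and Lebesgue-almost every value of $W$. Apply Fubini's theorem.
\end{proof}

\section{Finiteness forces a square-sum bound}

A measurable function depends only weakly on high frequencies.

\begin{lemma}[Uniform insensitivity to resampling]\label{lem:insensitive}
For every $\eta>0$,
\[
 \max_{S\subset Z}\Pp\bigl(|\Phi(X)-\Phi(X^S)|>\eta\bigr)\longrightarrow0\qquad(\eps\to0).
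\]
\end{lemma}

\begin{proof}
Both $R+AX$ and $R+AX^S$ have law $\gamma$. The function $F$ is a limit in $\gamma$-probability of bounded Lipschitz functions of finitely many variables $\varphi(f)$, with $f$ Schwartz. It therefore suffices to treat such a function. The variable $(f,A(X-X^S))$ is centered with variance at most $2|A^*\Lambda^{-2s}f|^2$, which tends to zero by Lemma \ref{lem:packets}.
\end{proof}

Locality turns this bound on a sum into a bound on a sum of squares. Put $\xi_z:=\Phi(X)-\Phi(X^{\{z\}})$.

\begin{proposition}[Vanishing square sum]\label{prop:square}
As $\eps\to0$,
\[
 \sum_{z\in Z}\E\bigl[1\wedge\xi_z^2\bigm|R\bigr]\longrightarrow0\qquad\text{in probability}.
\]
\end{proposition}

\begin{proof}
It suffices to sum over one class $Z'\subset Z$ modulo $3\Z^d$. Distinct sites of $Z'$ are not adjacent. Replacing their coordinates one at a time and applying Lemma \ref{lem:rectangle} gives
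\begin{equation}\label{eq:telescope}
 \sum_{z\in Z'}\xi_z=\Phi(X)-\Phi(X^{Z'})\qquad\text{almost surely}.
\end{equation}
By the same lemma, $\xi_z$ is almost surely unchanged if the coordinates of $X$ at the sites not adjacent to $z$ are replaced by fresh independent Gaussian variables. Use a different fresh family for each $z\in Z'$. No site is adjacent to two different elements of $Z'$, so the $\xi_z$, $z\in Z'$, are conditionally independent given $R$. Each is conditionally symmetric, as one sees by exchanging $X_z$ and $Y_z$.

Given $R$ and the moduli $|\xi_z|$, the left side of \eqref{eq:telescope} is thus a Rademacher sum. Its fourth moment is at most three times the square of its second moment. By the Paley--Zygmund inequality, its square is at least $\frac12\sum_{Z'}\xi_z^2$ with conditional probability at least $1/12$. Hence, by Lemma \ref{lem:insensitive},
\[
 \Pp\Bigl(\sum_{Z'}\xi_z^2>2\eta^2\Bigr)\le12\,\Pp\bigl(|\Phi(X)-\Phi(X^{Z'})|>\eta\bigr)\longrightarrow0 .
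\]
Finally, conditional independence and the inequality $e^{-x}\le1-x/2$ on $[0,1]$ give
\[
 \E\Bigl[\exp\Bigl(-\sum_{Z'}1\wedge\xi_z^2\Bigr)\Bigm|R\Bigr]
 \le\exp\Bigl(-\frac12\sum_{Z'}\E[1\wedge\xi_z^2\mid R]\Bigr).
\]
The left side tends to one in probability, which proves the claim.
\end{proof}

\section{Cluster expansion and the locality theorem}\label{sec:cluster}

For nonempty $S\subset Z$ and $x\in(\R^q)^S$, define
\[
 D_S(x):=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\,\Phi(x_{S'},Y_{Z\setminus S'}).
\]
Call $S$ a \emph{cluster} if its sites are pairwise adjacent. A cluster has at most $2^d$ sites, and each site belongs to boundedly many clusters. In particular there are at most $C\eps^{-d}$ clusters. Only these sets contribute to $\Phi$.

\begin{lemma}[Cluster expansion]\label{lem:cluster}
For every deterministic $t\in(\R^q)^Z$, almost surely,
\begin{equation}\label{eq:cluster}
 \Phi(X+t)=\Phi(Y)+\sum_{S\ \mathrm{cluster}}D_S(X_S+t_S).
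\end{equation}
Moreover, $\sum_{S\ \mathrm{cluster}}\E[1\wedge D_S(X_S)^2\mid R]\to0$ in probability.
\end{lemma}

\begin{proof}
M\"obius inversion gives \eqref{eq:cluster} with the sum over all nonempty $S$. If $S$ contains nonadjacent sites $z,z'$, then $D_S(X_S+t_S)$ is a signed sum of mixed differences in those two sites. It vanishes by Lemma \ref{lem:rectangle}.

Let $S$ be a cluster and $z\in S$. Pairing $S'$ with $S'\cup\{z\}$ writes $D_S(X_S)$ as a signed sum of $2^{|S|-1}$ variables, each having the conditional law of $\xi_z$ given $R$. Since $1\wedge(\sum_{j\le m}a_j)^2\le m\sum_{j\le m}(1\wedge a_j^2)$, the second assertion follows from Proposition \ref{prop:square}.
\end{proof}

For $I\subset\{1,\dots,q\}$, let $t^I_{z,i}:=\sigma^{-1}$ if $i\in I$ and $t^I_{z,i}:=0$ otherwise. Then $At^I=\sum_{i\in I}h_i$. These shifts are large in Euclidean norm but small on each cluster, and this is enough to preserve the square-sum bound.

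\begin{lemma}[Shifted square sum]\label{lem:shifted}
As $\eps\to0$,
\[
 \Gamma_\eps:=\sum_I\sum_{S\ \mathrm{cluster}}\E\bigl[1\wedge D_S(X_S+t_S^I)^2\bigm|R,Y\bigr]\longrightarrow0\qquad\text{in probability}.
\]
\end{lemma}

\begin{proof}
The law of $X_S+t$ has density $e_t(x):=\exp(t\cdot x-|t|^2/2)$ with respect to that of $X_S$. For $t=t_S^I$ we have $|t|\le C/\sigma$. Splitting according to whether $e_t\le2$ gives, for every Borel $0\le G\le1$ and small $\eps$,
\[
 \E G(X_S+t)\le2\,\E G(X_S)+\Pp\bigl(t\cdot X_S+|t|^2/2>\log2\bigr)
 \le2\,\E G(X_S)+e^{-c\sigma^2}.
\]
Apply this with $G=1\wedge D_S^2$, conditionally on $(R,Y)$. Because $2s<d$, the amplitude $\sigma$ is a negative power of $\eps$, and $\eps^{-d}e^{-c\sigma^2}\to0$. Lemma \ref{lem:cluster} now gives $\E[\Gamma_\eps\mid R]\to0$ in probability. The conditional Markov inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
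Put $\Theta:=(\delta_{h_1}\cdots\delta_{h_q}F)(R+AX)$. Its law does not depend on $\eps$, so it suffices to show that $\Theta\to0$ in probability. By \eqref{eq:cluster},
\[
 \Theta=\sum_{S\ \mathrm{cluster}}\sum_I(-1)^{q-|I|}D_S(X_S+t_S^I).
\]
Let $\tau(x):=\max(-1,\min(1,x))$ and define
\[
 \Xi_S:=\sum_I(-1)^{q-|I|}\tau\bigl(D_S(X_S+t_S^I)\bigr),\qquad
 \Xi:=\sum_{S\ \mathrm{cluster}}\Xi_S .
\]
A union bound gives
\begin{equation}\label{eq:clip}
 \Pp(\Theta\ne\Xi\mid R,Y)\le\Gamma_\eps .
\end{equation}
Given $(R,Y)$, the variable $\Xi_S$ is a function of $X_S$. Each cluster meets boundedly many others, so
\begin{equation}\label{eq:variance}
 \Var(\Xi\mid R,Y)\le C\sum_S\E[\Xi_S^2\mid R,Y]\le C\Gamma_\eps .
\end{equation}

To estimate the mean, move the shifts onto the Gaussian density:
\[
 \E[\Xi_S\mid R,Y]
 =\E\Bigl[\tau(D_S(X_S))\sum_I(-1)^{q-|I|}e_{t_S^I}(X_S)\Bigm|R,Y\Bigr].
\]
The map $t\mapsto e_t$ is smooth from $(\R^q)^S$, a space of bounded dimension, into Gaussian $L^2$. The inner sum is a $q$th difference of this map at zero, with increments of size at most $C/\sigma$. Its $L^2$ norm is therefore at most $C\sigma^{-q}$. Cauchy--Schwarz, first in $X_S$ and then over clusters, gives
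\begin{equation}\label{eq:mean}
 \bigl|\E[\Xi\mid R,Y]\bigr|\le C\sigma^{-q}\eps^{-d/2}\,\Gamma_\eps^{1/2}
 \le C\eps^{(q(d-2s)-d)/2}\,\Gamma_\eps^{1/2}.
\end{equation}
The exponent of $\eps$ is nonnegative. Lemma \ref{lem:shifted} and \eqref{eq:clip}--\eqref{eq:mean} show that $\Theta\to0$ in probability.
\end{proof}

Both applications use the following description of functions with vanishing second differences.

\begin{lemma}[Affine functions]\label{lem:affine}
If $G$ is finite and measurable, and $\delta_h\delta_kG=0$ almost everywhere for all $h,k\in\cD(\R^d)$, then $G=c_0+\varphi(u)$ with $c_0\in\R$ and $u\in H^{-s}$. If $G$ is $\sF_O$-measurable, then $u$ lies in the closure of $\cD(O)$.
\end{lemma}

\begin{proof}
Each $\delta_hG$ is invariant under all test functions, so it is a constant $b(h)$. The map $b$ is additive, and it is continuous in the $H^s$ norm because shifts are continuous in probability. Thus $b(h)=(u,h)$ for some $u\in H^{-s}$. The function $G-\varphi(u)$ is invariant under all test functions and hence constant. Finally, $\E[\varphi(u)\mid\sF_O]=\varphi(u')$, where $u'$ is the orthogonal projection of $u$ onto the closure of $\cD(O)$.
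\end{proof}

\section{Markov fields}\label{sec:markov}

Here $N=1$ and $s=1$. The free field is Markov in our sense, by the argument of \cite{Nelson2}. Indeed, let $C\subset O$ be compact, let $f\in\cD(O)$, and let $f'$ be its $H^{-1}$-orthogonal projection onto the closure of $\cD(\R^d\setminus C)$. Then $w:=\Lambda^{-2}(f-f')$ vanishes off $C$, so $f'=f-(1-\Delta)w$ has compact support in $O$. Multiplying an approximating sequence by a cutoff shows that $f'$ lies in the closure of $\cD(O\setminus C)$. For Gaussian subspaces this is the required conditional independence.

\begin{proof}[Proof of Theorem \ref{thm:markov}]
For bounded open $O$, let $r_O>0$ be the density of $\nu$ with respect to $\gamma$ on $\sF_O$. Fix a test function $h$, put $C:=\supp h$, and take bounded open sets $C\subset O'\subset O$. Let $a,b$ be bounded and nonnegative, and measurable for $\sF_{O'}$ and $\sF_{O\setminus C}$ respectively. The Markov properties of $\nu$ and $\gamma$ give
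\[
 \E_\nu[ab]
 =\E_\gamma\Bigl[a\,r_{O'}\,\frac{\E_\gamma[b\,r_{O\setminus C}\mid\sF_{O'\setminus C}]}{r_{O'\setminus C}}\Bigr]
 =\E_\gamma\Bigl[ab\,\frac{r_{O'}\,r_{O\setminus C}}{r_{O'\setminus C}}\Bigr].
\]
These two sigma-fields generate $\sF_O$, so $r_O=r_{O'}r_{O\setminus C}/r_{O'\setminus C}$. The last two factors are invariant under the shift by $h$. Hence
\[
 G_h:=\delta_h\log r_O=\delta_h\log r_{O'}
\]
does not depend on $O$, and it is $\sF_{O'}$-measurable for every bounded neighborhood $O'$ of $\supp h$. In particular $\delta_kG_h=0$ if $k$ and $h$ have disjoint supports. Thus $\log r_O$ is local in $O$.

Apply Theorem \ref{thm:local} with $q=3$ and arbitrarily large $O$, and then Lemma \ref{lem:affine}. We obtain
\[
 G_h=c(h)+\varphi(u_h),\qquad u_h\in H^{-1},\qquad \supp u_h\subset\supp h .
\]
Since $(u_h,k)=\delta_k\delta_h\log r_O=(u_k,h)$, the map $h\mapsto u_h$ is symmetric and linear. If $d\ge4$, we may take $q=2$, and then $u_h=0$. The identity $G_{h+k}=G_h(\cdot+k)+G_k$ shows that $\ell(h):=c(h)-\frac12(u_h,h)$ is additive.

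Put $Kh:=(1-\Delta)h-u_h$. By the Cameron--Martin formula, the law of $\varphi-h$ under $\nu$ has density
\[
 \exp\bigl(G_h-\varphi((1-\Delta)h)-\tfrac12\|h\|_1^2\bigr)
 =\exp\bigl(-\varphi(Kh)-\tfrac12(Kh,h)+\ell(h)\bigr)
\]
with respect to $\nu$ on $\sF_O$, whenever $O\supset\supp h$. This density has integral one. Replacing $h$ by $th$ for rational $t$ gives
\[
 \E_\nu e^{-t\varphi(Kh)}=\exp\bigl(\tfrac12t^2(Kh,h)-t\ell(h)\bigr).
\]
So $\varphi(Kh)$ is Gaussian with variance $(Kh,h)$, and linearity of $K$ gives joint Gaussianity. If $(Kh,h)=0$, the density above is constant. The law of $\varphi(h)$ is then invariant under translation by $(h,h)$, which forces $h=0$. This proves (i).

Let $d\ge4$. The space $(1-\Delta)\cD(\R^d)$ is dense in the Schwartz space, so every $\varphi(f)$ is Gaussian with variance $\|f\|_{-1}^2$. Pointwise convergence of Gaussian variables implies convergence of their means. The mean is therefore a tempered distribution, which proves (ii).
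\end{proof}

\part{Canonical fields and the absence of interaction}

\section{Spectral moments and particle density}\label{sec:spectral}

From now on $d=n\in\{2,3\}$ and (A1)--(A5) hold. Multiplying $U(f)$ by $e^{-i\int v\cdot f}$ preserves the axioms, so we assume $v=0$.

Apply \eqref{eq:araki} to $tf$ and $\Omega$, divide by $t$, and let $t\to0$. Since $H$ is closed,
\begin{equation}\label{eq:velocity}
 \pi(f)\Omega=iH\phi(f)\Omega .
\end{equation}
Differentiating the vacuum expectation of the Weyl relation gives
\begin{equation}\label{eq:ccr}
 \langle\phi(f)\Omega,\pi(h)\Omega\rangle-\langle\pi(h)\Omega,\phi(f)\Omega\rangle=i(f,h).
\end{equation}
Let $\mathcal L$ be the Hilbert space of $\C^N$-valued functions $w(\mu,p)$, modulo null functions, with
\[
 \|w\|_{\mathcal L}^2:=\iint\overline{w}\cdot\rho(\dd\mu)w\,\frac{\dd p}{2\omega_\mu(p)} .
\]
By (A4), the closed span of the vectors $e^{-itH}\phi(f)\Omega$ embeds isometrically in $\mathcal L$, with $\phi(f)\Omega\mapsto\widehat f$ and with $H$ acting as multiplication by $\omega_\mu(p)$. Hence
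\begin{equation}\label{eq:annihilator}
 \|\phi(f)\Omega+i\pi(h)\Omega\|=\|\widehat f-\omega_\mu\widehat h\|_{\mathcal L}.
\end{equation}

We compare the field with the free field of mass one. Put $\bar\rho:=\tr\rho$. The number of its particles per mode in the state $\Omega$ is controlled by
\[
 \mathsf n(p):=\int\frac{(\omega_1(p)-\omega_\mu(p))^2}{2\,\omega_1(p)\,\omega_\mu(p)}\,\bar\rho(\dd\mu).
\]

\begin{lemma}[Finite particle density]\label{lem:density}
The matrix $\rho([0,\infty))$ is the identity, $\int\mu^{3/2}\bar\rho(\dd\mu)<\infty$, and $\int\mathsf n(p)\,\dd p<\infty$.
\end{lemma}

\begin{proof}
Equations \eqref{eq:velocity} and \eqref{eq:ccr} give $2\langle\phi(f)\Omega,H\phi(f)\Omega\rangle=(f,f)$, which is the first claim. Since $\pi(g)\Omega\in\dom H$, the function $\omega_\mu^2\widehat g$ belongs to $\mathcal L$. The second claim follows from $\omega_\mu^3\ge\mu^{3/2}$.

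Put $\lambda:=\max(1,\mu)$. One of $\omega_1,\omega_\mu$ equals $\omega_\lambda$, and the other is at least $|p|$. Therefore
\[
 \frac{(\omega_1-\omega_\mu)^2}{\omega_1\omega_\mu}
 =\frac{(\mu-1)^2}{\omega_1\omega_\mu(\omega_1+\omega_\mu)^2}
 \le\frac{\lambda^2}{|p|\,\omega_\lambda^3}.
\]
By scaling, the integral of the right side over $\R^n$ is $C_n\lambda^{n/2}$, and $C_n<\infty$ for $n\in\{2,3\}$. The second claim now implies the third.
\end{proof}

The modes of the comparison field are not given by test functions, so we extend the Weyl operators.

\begin{lemma}[Extension of the Weyl system]\label{lem:extension}
The representation $U$ extends strongly continuously to the completion of $\cD$ in the norm $\|\phi(f)\Omega\|$, and $V$ to the completion in the norm $\|\pi(h)\Omega\|$. The Weyl relations persist. The vacuum lies in the domains of the extended generators, and $\phi(f)\Omega$, $\pi(h)\Omega$ are the continuous extensions of the original vectors.
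\end{lemma}

\begin{proof}
By \eqref{eq:ccr}, $|(f,h)|\le2\|\phi(f)\Omega\|\,\|\pi(h)\Omega\|$, so the pairing extends. For $W=U(f')V(h')$, the Weyl relations give
\[
 \|(U(f)-1)W\Omega\|\le|(f,h')|+\|\phi(f)\Omega\| .
\]
The vectors $W\Omega$ are total by irreducibility. Hence $U(f_j)$ and its adjoint converge strongly along every Cauchy sequence $(f_j)$. The bound on $\|(U(tf)-1)\Omega\|/|t|$ by the norm of $f$ passes to the completion. It shows that $\Omega\in\dom\phi(f)$ and that the linear map $f\mapsto\phi(f)\Omega$ is continuous. The argument for $V$ is the same.
\end{proof}

For an open ball $O$, let $\fF_O$ be the closure of $\cD(O)$ in $H^{-1/2}$. Choose $\chi\in C_c^\infty(\R^n)$ equal to one near $\overline O$. The components of $\widehat f(p)$, for $f\in\fF_O$, are pairings of $f$ with $(2\pi)^{-n/2}\chi e^{-ip\cdot x}$. This function has squared $H^{1/2}$ norm at most $C_O\omega_1(p)$. Bessel's inequality therefore gives, for every orthonormal system $(f_k)$ in $\fF_O$,
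\begin{equation}\label{eq:bessel}
 \sum_k|\widehat f_k(p)|^2\le C_O\,\omega_1(p).
\end{equation}
Using \eqref{eq:bessel} for $|p|\le1$, and Lemma \ref{lem:density}, we obtain
\[
 \|\phi(f)\Omega\|^2\le\int\frac{|\widehat f(p)|^2}{2|p|}\,\dd p\le C_O\|f\|_{-1/2}^2\quad(f\in\cD(O)),
 \qquad
 \|\pi(h)\Omega\|\le C\|h\|_{1/2}.
\]
Thus $U$ is strongly continuous on each $\fF_O$, and $V$ on $H^{1/2}$. Formula \eqref{eq:annihilator} remains valid on these spaces.

\section{The local Schr\"odinger representation}\label{sec:schrodinger}

Let $\gamma$ now be the Gaussian measure on $\mathcal S'(\R^n;\R^N)$ with covariance $\frac12\Lambda^{-1}$. For a compact set $C$, let $\mathcal B_C$ be the von Neumann algebra generated by all $U(f)$, $f\in\cD$, and all $V(h)$, $h\in\cD(\R^n\setminus C)$.

Finite particle density makes the field in a ball a Gaussian tensor factor. Irreducibility then accounts for the other factor.

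\begin{proposition}[Local factorization]\label{prop:factor}
For every open ball $O$ there are a separable Hilbert space $\cK$ and an identification $\cH=L^2(\sF_O,\gamma)\otimes\cK$ with the following properties. We write $G(\phi)$ for multiplication by an $\sF_O$-measurable function $G$.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item For $f\in\fF_O$, the operator $U(f)$ is multiplication by $e^{i\varphi(f)}$.
\item For $h\in\cD$, one has $V(h)G(\phi)V(h)^*=G(\phi+h)$.
\item For every compact $C\subset O$, the algebra $\mathcal B_C$ contains $G\otimes Q$ for all $G\in L^\infty(\sF_O,\gamma)$ and all bounded operators $Q$ on $\cK$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an orthonormal basis $(f_k)\subset\cD(O)$ of $\fF_O$, and put $h_k:=\Lambda^{-1}f_k$. The $h_k$ are orthonormal in $H^{1/2}$, and $(f_j,h_k)=\delta_{jk}$. Let $\cN$ be the von Neumann algebra generated by all $U(tf_k)$ and $V(th_k)$.

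For $f,h\in\cD$, write $f=f'+f''$ and $h=h'+h''$, where
\[
 f':=\sum_k(f,h_k)f_k,\qquad h':=\sum_k(f_k,h)h_k .
\]
Then $U(f'),V(h')\in\cN$. Since $(f'',h_k)=(f_k,h'')=0$, the operators $U(f'')$ and $V(h'')$ generate an algebra $\mathcal C\subset\cN'$. By irreducibility, $\cN$ and $\mathcal C$ together generate all bounded operators.

Put $a_k:=2^{-1/2}(\phi(f_k)+i\pi(h_k))$. By \eqref{eq:annihilator}, \eqref{eq:bessel} and Lemma \ref{lem:density},
\[
 2\sum_k\|a_k\Omega\|^2\le\int\frac{\mathsf n(p)}{\omega_1(p)}\sum_k|\widehat f_k(p)|^2\,\dd p
 \le C_O\int\mathsf n(p)\,\dd p<\infty .
\]
By the Stone--von Neumann theorem, each pair $\phi(f_k),\pi(h_k)$ is a multiple of the Schr\"odinger pair. Let $\Pi_k\in\cN$ project onto its oscillator ground states. These projections commute, and $\|(1-\Pi_k)\Omega\|\le\|a_k\Omega\|$. Hence
\begin{equation}\label{eq:tail}
 \Bigl(\prod_{k>m}\Pi_k\Bigr)\Omega\longrightarrow\Omega\qquad(m\to\infty).
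\end{equation}
Let $\cK$ be the range of $\prod_{k\ge1}\Pi_k$, and let $\cH_0$ be the closed span of $\cN\cK$. The Stone--von Neumann theorem for the first $m$ pairs shows that the range of $\prod_{k>m}\Pi_k$ lies in $\cH_0$. Thus $\Omega\in\cH_0$ by \eqref{eq:tail}. The space $\cH_0$ is invariant under $\cN$ and $\cN'$, so $\cH_0=\cH$.

The space $\cK$ consists of joint ground states and is cyclic for $\cN$. The pairs therefore act as their irreducible Fock representation tensored with the identity of $\cK$. Realize that representation with the $\phi(f_k)$ as independent centered Gaussian variables of variance $1/2$. Under $\gamma$, the variables $\varphi(f_k)$ have this law and generate $\sF_O$ up to null sets. This gives the identification and (i).

For bounded $G$, both sides of (ii) are normal homomorphisms in $G$, by quasi-invariance of $\gamma$. They agree on the functions $e^{i\varphi(f)}$, $f\in\cD(O)$, and hence everywhere. Unbounded $G$ are handled by truncation.

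The algebra $\cN$ consists of all bounded operators on the first factor. Since $\cN$ and $\mathcal C$ act irreducibly, $\mathcal C$ consists of all bounded operators on the second. Each $f''$ belongs to $\fF_{O'}$ for a larger ball $O'$, so $U(f'')\in\mathcal B_C$. Each $h''$ vanishes on $O$. After cutting it off at infinity and mollifying, we see that it is an $H^{1/2}$ limit of elements of $\cD(\R^n\setminus C)$. Hence $V(h'')\in\mathcal B_C$. Together with (i), this proves (iii).
\end{proof}

We now regard vectors of $\cH$ as $\cK$-valued functions of $\varphi$. The Reeh--Schlieder argument \cite{SW} shows that the vacuum sees the whole Gaussian measure class.

\begin{lemma}[Nonvanishing of the vacuum]\label{lem:RS}
For every $h\in\cD$, one has $(V(h)\Omega)(\varphi)\ne0$ for $\gamma$-almost every $\varphi$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:factor}(ii) and quasi-invariance, it suffices to treat $h=0$. Let $E$ be multiplication by the indicator of $\{\Omega(\varphi)=0\}$. Then $E\Omega=0$, and $E$ belongs to the von Neumann algebra generated by $U(\cD(O))$. Let $W=U(f')V(h')$ with $f',h'\in\cD$. By (A3), $E$ commutes with $T(t,x)WT(t,x)^*$ when $|t|<1$ and $|x|$ is large. Thus $ET(t,x)W\Omega=0$ on a nonempty open set. By the spectrum condition, this function of $(t,x)$ is the boundary value of a function holomorphic in the forward tube, so it vanishes identically. Hence $EW\Omega=0$. These vectors $W\Omega$ are total, and so $E=0$.
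\end{proof}

\section{Causality makes the acceleration a local function}\label{sec:force}

For $g\in\cD$, define
\[
 j_g:=iH\pi(g)\Omega=-H^2\phi(g)\Omega .
\]
Formally $j_g=\dot\pi(g)\Omega$, and $\dot\pi(g)$ commutes with every field and with every momentum supported away from $g$. The next lemma expresses this using the vacuum alone.

\begin{lemma}[Commutation of the acceleration]\label{lem:commute}
For every $B\in\mathcal B_{\supp g}$,
\begin{equation}\label{eq:commute}
 \langle j_g,B\Omega\rangle=\langle\Omega,Bj_g\rangle .
\end{equation}
\end{lemma}

\begin{proof}
By linearity and weak continuity, we may take $B=U(f)V(h)$ with $\supp h\cap\supp g=\varnothing$. A subscript $t$ denotes conjugation by $e^{itH}$. For small $t$ and all real $r$, (A1) and (A3) give
\[
 V_t(rg)\,U_t(f)V(h)=e^{ir(f,g)}\,U_t(f)V(h)\,V_t(rg).
\]
Take the vacuum expectation and differentiate at $r=0$. With $\psi:=\pi(g)\Omega$, the result is
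\[
 \bigl\langle e^{itH}U(-f)\psi,V(h)\Omega\bigr\rangle
 =\bigl\langle e^{itH}U(-f)\Omega,\,V(h)\bigl((f,g)\Omega+e^{itH}\psi\bigr)\bigr\rangle .
\]
By (A5), we may differentiate at $t=0$. With $L:=\frac12(f,f)-\pi(f)$, identity \eqref{eq:araki} gives
\begin{equation}\label{eq:derivative}
 \langle j_g,B\Omega\rangle+\langle iL\psi,B\Omega\rangle
 =\bigl\langle iL\Omega,B\bigl((f,g)\Omega+\psi\bigr)\bigr\rangle+\langle\Omega,Bj_g\rangle .
\end{equation}
The Weyl relations show that $B\Omega\in\dom\pi(g)$ and $\pi(g)B\Omega=B((f,g)\Omega+\psi)$. The self-adjoint operators $L$ and $\pi(g)$ commute strongly, and $\Omega,\psi\in\dom L$. By the joint spectral theorem, $L\Omega\in\dom\pi(g)$ and $\pi(g)L\Omega=L\psi$. The two terms of \eqref{eq:derivative} that contain $L$ are therefore equal.
\end{proof}

In the local Schr\"odinger representation, this identity forces the acceleration to act as a scalar function.

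\begin{proposition}[The acceleration is a measurable local functional]\label{prop:force}
Let $O$ be an open ball and $g\in\cD(O)$. There is an almost everywhere unique real $\sF_O$-measurable function $J_g$ such that $j_g=J_g(\phi)\Omega$. It depends linearly on $g$ and is local in $\R^n$ in the sense of \eqref{eq:local}.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:factor}(iii), we may take $B=G\otimes Q$ in \eqref{eq:commute}. Let $G$ vary, and let $Q$ run over a countable dense family of finite-rank operators. For almost every $\varphi$ we obtain
\[
 \langle j_g(\varphi),Q\Omega(\varphi)\rangle_\cK=\langle\Omega(\varphi),Qj_g(\varphi)\rangle_\cK
 \qquad\text{for all finite-rank }Q .
\]
By Lemma \ref{lem:RS}, $\Omega(\varphi)\ne0$. Choosing $Q$ with range orthogonal to $\Omega(\varphi)$ shows that $j_g(\varphi)$ is a multiple of $\Omega(\varphi)$. Choosing the projection onto $\Omega(\varphi)$ shows that the multiple is real. This defines $J_g$ uniquely, and linearity follows from that of $j_g$.

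Let $h\in\cD$ have support disjoint from $\supp g$, and take $B=(G\otimes Q)V(h)$ in \eqref{eq:commute}. Since $V(h)j_g=J_g(\phi+h)V(h)\Omega$, we obtain
\[
 \bigl(J_g(\varphi+h)-J_g(\varphi)\bigr)\,\bigl\langle\Omega(\varphi),Q\,(V(h)\Omega)(\varphi)\bigr\rangle_\cK=0
\]
almost everywhere, simultaneously for all finite-rank $Q$. Both vectors are nonzero by Lemma \ref{lem:RS}, so $\delta_hJ_g=0$.

Finally, let $h,k\in\cD$ have disjoint supports. Use a smooth cutoff to write $g=g_1+g_2$ in $\cD(O)$, with $\supp g_1$ disjoint from $\supp h$ and $\supp g_2$ disjoint from $\supp k$. Then $\delta_h\delta_kJ_g=\delta_k\delta_hJ_{g_1}+\delta_h\delta_kJ_{g_2}=0$.
\end{proof}

We know nothing about the integrability of $J_g$ under $\gamma$, because $\|\Omega(\varphi)\|$ may be arbitrarily small. This is where the absence of a moment assumption in Theorem \ref{thm:local} is needed.

\section{Identification of the free field}\label{sec:free}

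An affine acceleration leaves no room for a spread of masses.

\begin{proposition}[Sharp masses]\label{prop:mass}
In a suitable orthonormal basis of $\R^N$, the measure $\rho$ is diagonal, and its diagonal entries are unit point masses at numbers $m_1^2,\dots,m_N^2\ge0$.
\end{proposition}

\begin{proof}
Since $n\ge2$, Theorem \ref{thm:local} applies to $J_g$ with $d=n$, $s=1/2$ and $q=2$. Lemma \ref{lem:affine} gives $J_g=c_0+\varphi(u)$ with $u\in\fF_O$. By Propositions \ref{prop:factor}(i) and \ref{prop:force},
\[
 -H^2\phi(g)\Omega=c_0\Omega+\phi(u)\Omega .
\]
Pairing with $\Omega$ gives $c_0=0$. Therefore
\begin{equation}\label{eq:null}
 (|p|^2+\mu)\widehat g(p)+\widehat u(p)=0\qquad\text{in }\mathcal L .
\end{equation}

Let $w$ be a real unit eigenvector of the nonnegative symmetric matrix $M:=\int\mu\,\rho(\dd\mu)$, with eigenvalue $m^2$. Take $g=g_0w$, where $g_0$ is a nonzero scalar test function. Then $\widehat g_0\ne0$ almost everywhere. Fixing a typical $p$ in \eqref{eq:null}, we find $w'\in\C^N$ such that
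\[
 \int\overline{(\mu w-w')}\cdot\rho(\dd\mu)(\mu w-w')=0 .
\]
By Cauchy--Schwarz, $\int\rho(\dd\mu)(\mu w-w')=0$. Since $\rho$ has total mass the identity, $w'=Mw=m^2w$. Hence $w\cdot\rho\,w$ is the unit point mass at $m^2$. This gives the diagonal entries in an orthonormal eigenbasis of $M$. By positivity, each off-diagonal entry is carried by at most one point. Its total mass is zero, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega$ be the diagonal operator with entries $(m_a^2-\Delta)^{1/2}$. Proposition \ref{prop:mass} gives
\[
 \|\phi(f)\Omega\|^2=\tfrac12(f,\omega^{-1}f),\qquad \|\pi(h)\Omega\|^2=\tfrac12(h,\omega h).
\]
The symbols of $\omega^{\pm1}$ are locally integrable, because $n\ge2$, and have polynomial growth. The completions in Lemma \ref{lem:extension} are therefore the real spaces $\omega^{1/2}L^2$ and $\omega^{-1/2}L^2$. For $f$ in the first space, \eqref{eq:annihilator} gives
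\[
 \phi(f)\Omega+i\pi(\omega^{-1}f)\Omega=0 .
\]
Thus $\Omega$ is annihilated by all annihilation operators of the free field with one-particle energy $\omega$. It is cyclic by irreducibility. Hence $(\cH,\Omega,U,V)$ is the Fock representation of that field. The spatial translations agree with the free ones on the total set of vectors $U(f)V(h)\Omega$.

It remains to identify $H$ with the free Hamiltonian $H_0=\dd\Gamma(\omega)$. Both satisfy \eqref{eq:araki} with $\psi=\Omega$, so they agree on the span of the vectors $U(f)\Omega$, $f\in\cD$. We check that this span is a core for $H_0$.

The vector $U(f)\Omega$ is a nonzero multiple of the exponential vector of $i(2\omega)^{-1/2}f$. Suppose $\zeta$ is orthogonal to $(H_0+1)U(tf)\Omega$ for all $t$ and $f$. Expand in powers of $t$ and polarize. The $k$-particle component of $\zeta$ is then orthogonal to the image under $H_0+1$ of the $k$th algebraic symmetric tensor power of
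\[
 \mathcal E:=\omega^{-1/2}(\cD+i\cD).
\]
The space $(\omega+1)\mathcal E$ is dense, because the symbol of $(\omega+1)\omega^{-1/2}$ is positive, locally square-integrable and of polynomial growth. So $\mathcal E$ is a core for $\omega$, and its symmetric tensor powers are cores for $H_0$ in the $k$-particle spaces \cite[Section VIII.10]{RS}. It follows that $\zeta=0$. Thus $H$ is a self-adjoint extension of an essentially self-adjoint restriction of $H_0$, and $H=H_0$.
\end{proof}

\section{Conclusion}

The proof of Theorem \ref{thm:main} follows the chain
\[
 \begin{gathered}
 \text{sharp-time acceleration}\Longrightarrow\text{finite particle density}\Longrightarrow\text{Gaussian measure class}\\
 \Longrightarrow\text{measurable local acceleration}\Longrightarrow\text{linear field equation}.
 \end{gathered}
\]
The first arrow uses $n\in\{2,3\}$. The last uses $n\ge2$ and fails for $n=1$, where every Wick power of the time-zero field exists. Together with Baumann's theorem, this places the boundary for interacting canonical scalar fields between one and two space dimensions, where Powers's theorem begins for fermions.

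Two questions are not settled here. The first is whether, for $n=3$, the assumption on the acceleration can be removed. Our result shows that an interacting field satisfying (A1)--(A4), with $\dom H\subset\dom\pi(f)$ and with \eqref{eq:araki} on all of $\dom H$, must have $\int\mu^{3/2}\bar\rho(\dd\mu)=\infty$. The second is the corresponding problem for coupled Bose and Fermi fields. There the acceleration is operator-valued, and Theorem \ref{thm:local} does not apply as it stands.

\end{document}
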